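\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\minimize}{minimize}

\title{A Short Proof of Nonconvex Robust Low-rank Matrix Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Li, Zhu, So, and Vidal on
recovering a low-rank matrix from linear measurements of which almost half may be
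outliers. The theorem says that, under the $\ell_1/\ell_2$-restricted isometry
property, the factored $\ell_1$-loss is sharp and weakly convex, and a suitably
initialized subgradient method (SubGM) converges linearly to the ground truth.
Existing proofs import a matrix inequality of Tu et al.\ and the chain rule of
variational analysis. We show that, after rotating both factors, the matrix
inequality is a sum of elementary scalar inequalities, with no loss in the
constant. We then obtain weak convexity and the subgradient bound together, without
the chain rule, by writing the loss as a maximum of quadratics. The only background
needed is the singular value decomposition and elementary convexity. The same two
observations also handle rectangular matrices.
\end{abstract}

\section{Introduction}

Many tasks in signal processing and machine learning ask for a low-rank matrix that
is seen only through a few linear measurements, some of them grossly wrong. A
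standard model is
\begin{equation}\label{eq:model}
y=\calA(X^\star)+s^\star ,
\end{equation}
where $X^\star$ has rank $r$, the linear map $\calA$ into $\R^m$ is known, and the
unknown vector $s^\star$ is sparse but otherwise arbitrary. If $X^\star$ is an
$n\times n$ symmetric positive semidefinite (PSD) matrix, one can search for a
factor of it by solving
\begin{equation}\label{eq:f}
\minimize_{U\in\R^{n\times r}}\ \Big\{f(U):=\frac1m\|y-\calA(UU^\T)\|_1\Big\}.
\end{equation}
This problem is neither smooth nor convex. Nevertheless, Li, Zhu, So, and
Vidal~\cite{LZSV} showed that a subgradient method (SubGM) solves it at a linear rate
under an $\ell_1/\ell_2$-restricted isometry property ($\ell_1/\ell_2$-RIP).

\subsection{Our Goal and Main Results}

Our goal is a simpler, self-contained proof of the main theorem of~\cite{LZSV}
(Theorems 1 and 3 there; all numbering refers to the arXiv version).

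\begin{thm}[informal; see Theorem~\ref{thm:main}]
Let $X^\star$ be PSD. Assume that the outlier fraction is below $\frac12$ by a margin
set by the RIP constant, and that the $\ell_1/\ell_2$-RIP holds both for all the
measurements and for the uncorrupted ones. Then the minimizers of $f$ are exactly
the factors of $X^\star$, and $f$ is sharp and weakly convex. When started within an
explicit distance of a minimizer, the SubGM with geometrically decaying steps
converges linearly to a factor of $X^\star$.
\end{thm}

The simplification comes from two observations.
\begin{enumerate}
\item \emph{The matrix inequality behind sharpness is a scalar inequality.} One needs
to bound $\|UU^\T-ZZ^\T\|_F$ from below by the distance between $U$ and $Z$ modulo
rotations. We rotate \emph{both} factors so that $U^\T Z$ is diagonal. The
interactions between different columns are then squares and can be discarded. What
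remains is an inequality between three numbers (Lemma~\ref{lem:columns}).
\item \emph{The other regularity properties follow from one growth bound.} Since $f$
is a maximum of quadratics, the bound
$\frac1m\|\calA(UU^\T)\|_1\le\frac\tau2\|U\|_F^2$ alone gives both weak convexity and
the bound on subgradients (Lemma~\ref{lem:quad}). We never compute the
subdifferential. This lemma replaces the four separate calculations in
\cite[Propositions 3, 4, 6, and 7]{LZSV}.
\end{enumerate}

We keep the outlier fraction, initialization radius, step sizes, and rate of
\cite[Theorem 3]{LZSV}, subject to the correction of one misprint. The sharpness
parameter is printed there with $\sigma_r(X^\star)$ in place of
$\sigma_r^{1/2}(X^\star)$. Our statement contains the printed one whenever
$\sigma_r(X^\star)\le1$, and Remark~\ref{rem:exponent} shows that the printed one can
fail otherwise. The theorem is deterministic. We do not use or revisit the separate
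results of~\cite{LZSV} on Gaussian operators and spectral initialization.

\subsection{Related Work}

The closest proofs are those of~\cite{LZSV} and of Charisopoulos et
al.~\cite{CCDDDD}. The latter work treats a wider class of composite problems and
obtains a subgradient bound in terms of the spectral norm. Both works linearize the
map $U\mapsto UU^\T$ and describe the subdifferential by the chain rule
\cite[Theorem 10.6]{RW}.

The standard route to sharpness is the inequality of Tu et
al.~\cite[Lemma 5.4]{Tu}, which is our Lemma~\ref{lem:columns}. Its known proof, which
also appears in the recent paper \cite[Appendix B]{Garber}, aligns $Z$ optimally with
$U$ and sets $H=U-Z$. It expands the error as the trace of a polynomial in the
noncommuting matrices $H^\T H$, $H^\T Z$, and $Z^\T Z$, extracts a specially chosen
matrix square, and identifies the remainder as the trace of a product of PSD
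matrices. Our proof needs none of these matrix manipulations. Aligning factors by
the singular value decomposition (SVD) is classical~\cite{Sch}, but we have not found
the column-by-column argument in the literature.

The remaining ingredients are known. The link between weak convexity and maxima of
quadratics is classical; see \cite{Vial} and \cite[Chapter 10]{RW}. We separate
inliers from outliers as in~\cite{LZSV}. The induction in Section~\ref{sec:subgm} is a
condensed form of the one in~\cite{LZSV}, which follows Goffin~\cite{Goffin} and Davis
et al.~\cite{DDMP}.

\subsection{Notation}

We write $\|\cdot\|$ for the Euclidean norm, $\sigma_r$ for the $r$-th largest
singular value, and $\calO_r$ for the group of $r\times r$ orthogonal matrices.
Spaces of matrices carry the Frobenius norm $\|\cdot\|_F$, and $\dist$ is the distance
from a point to a set. Throughout, $\gamma:=2(\sqrt2-1)$.

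\section{Problem Setup and Preliminaries}

Let $h:\R^N\to\R$ have minimum value $h^\star$, attained on the set $\calX$. The
Fr\'echet subdifferential $\partial h(x)$ consists of the vectors $d$ for which
$h(x+v)\ge h(x)+\langle d,v\rangle-o(\|v\|)$ as $v\to0$.

\subsection{Sharpness and Weak Convexity}

\begin{defi}
The function $h$ is \emph{$\alpha$-sharp} if $h(x)-h^\star\ge\alpha\dist(x,\calX)$ for
all $x$. It is \emph{$\tau$-weakly convex} if $h+\frac\tau2\|\cdot\|^2$ is convex.
\end{defi}

If $h$ is $\tau$-weakly convex, then it is continuous, and $d\in\partial h(x)$ exactly
when $d+\tau x$ is a subgradient of the convex function $h+\frac\tau2\|\cdot\|^2$ at
$x$. Hence $\partial h(x)\ne\emptyset$, and
\begin{equation}\label{eq:subgrad}
\langle d,x-z\rangle\ge h(x)-h(z)-\tfrac\tau2\|x-z\|^2
\qquad\text{for all $z$ and all $d\in\partial h(x)$.}
\end{equation}

\begin{lem}[norm of a quadratic map]\label{lem:quad}
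Let $\nu$ be a norm on $\R^M$, and let the components of $Q:\R^N\to\R^M$ be quadratic
forms. Suppose that $\nu(Q(x))\le\frac\tau2\|x\|^2$ for all $x$. Then, for any
$y\in\R^M$, the function $h(x)=\nu(Q(x)-y)$ is $\tau$-weakly convex, and
$\|d\|\le\tau\|x\|$ for all $d\in\partial h(x)$.
\end{lem}

\begin{proof}
For $w$ in the unit ball of the dual norm, write $\langle w,Q(x)\rangle=x^\T S_wx$
with $S_w$ symmetric. Then
\[
h(x)=\max_w\big\{x^\T S_wx-\langle w,y\rangle\big\},
\]
and by hypothesis the eigenvalues of each $S_w$ lie in $[-\frac\tau2,\frac\tau2]$.
Thus $h+\frac\tau2\|\cdot\|^2$ is a maximum of convex functions. Moreover, for
$d\in\partial h(x)$ and $t\downarrow0$,
\[
t\|d\|^2-o(t)\le h(x+td)-h(x)\le\max_w\,t\,d^\T S_w(2x+td)
\le\tfrac\tau2\,t\,\|d\|\,\|2x+td\|.
\]
Divide by $t$ and pass to the limit.
\end{proof}

\subsection{Convergence of SubGM for Sharp Weakly Convex Functions}\label{sec:subgm}

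Given $x_0$, an initial step size $\mu_0>0$, and a decay rate $\rho$, the SubGM is
\begin{equation}\label{eq:subgm}
x_{k+1}=x_k-\mu_kd_k,\qquad d_k\in\partial h(x_k),\qquad \mu_k=\rho^k\mu_0 .
\end{equation}
Write $e_k=\dist(x_k,\calX)$. For parameters $\alpha,\tau>0$ and $\kappa\ge2\alpha$,
set
\begin{equation}\label{eq:rho}
\bar e=\max\Big\{e_0,\frac{\kappa^2\mu_0}{\alpha}\Big\},\qquad
\underline\rho=\sqrt{1-\Big(\frac{2\alpha}{\bar e}-\tau\Big)\mu_0
+\frac{\kappa^2\mu_0^2}{\bar e^2}} .
\end{equation}
Note that $\bar e\ge4\alpha\mu_0$. In particular, the radicand is positive.

\begin{prop}[local linear convergence]\label{prop:subgm}
Let $h$ be $\alpha$-sharp and $\tau$-weakly convex, and suppose that $\|d\|\le\kappa$
whenever $d\in\partial h(x)$ and $\dist(x,\calX)<2\alpha/\tau$. If
$\underline\rho\le\rho<1$, then there is a point $x_\infty\in\calX$ such that
\[
e_k\le\rho^k\bar e\quad\text{and}\quad
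\|x_k-x_\infty\|\le\frac{\kappa\mu_0}{1-\rho}\,\rho^k\qquad\text{for all }k\ge0 .
\]
\end{prop}

\begin{proof}
The condition $\underline\rho<1$ forces $\bar e<2\alpha/\tau$. Suppose that
$e_k\le\rho^k\bar e$, as is true for $k=0$. Then $\|d_k\|\le\kappa$. If $z\in\calX$ is
nearest to $x_k$, then \eqref{eq:subgrad} and sharpness give
$\langle d_k,x_k-z\rangle\ge\alpha e_k-\frac\tau2e_k^2$. Using
$\bar e-2\alpha\mu_0\ge0$ in the second line, we get
\begin{align*}
e_{k+1}^2\le\|x_k-z-\mu_kd_k\|^2
&\le e_k(e_k-2\alpha\mu_k)+\tau\mu_ke_k^2+\kappa^2\mu_k^2\\
&\le\rho^{2k}\big[\bar e(\bar e-2\alpha\mu_0)+\tau\mu_0\bar e^2+\kappa^2\mu_0^2\big]
=\rho^{2k}\underline\rho^2\bar e^2\le(\rho^{k+1}\bar e)^2 .
\end{align*}
This proves the first bound by induction. The second follows by summing
$\|x_{k+1}-x_k\|\le\kappa\mu_0\rho^k$, since $\calX$ is closed.
\end{proof}

\begin{rem}[admissible step sizes]\label{rem:steps}
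In~\cite{LZSV} it is assumed that
\begin{equation}\label{eq:mu}
e_0<\frac{2\alpha}{\tau},\qquad
0<\mu_0\le\frac{\alpha^2}{2\tau\kappa^2}
\Big(1-\big(\max\{\tfrac{\tau}{\alpha}e_0-1,0\}\big)^2\Big).
\end{equation}
These conditions serve only to ensure that $\underline\rho<1$. To check this, put
$\psi(t)=t(2\alpha-\tau t)$, so that $\underline\rho<1$ means
$\psi(\bar e)>\kappa^2\mu_0$. The upper bound on $\mu_0$ reads
$2\kappa^2\mu_0\le\psi(\max\{e_0,\alpha/\tau\})$, and it implies
$\kappa^2\mu_0/\alpha<\alpha/\tau$. So either $\bar e<\alpha/\tau$ and
$\psi(\bar e)>\alpha\bar e\ge\kappa^2\mu_0$, or $\bar e=e_0\ge\alpha/\tau$ and
$\psi(\bar e)\ge2\kappa^2\mu_0$.
\end{rem}

\section{Nonconvex Robust Low-Rank Matrix Recovery: PSD Case}

Write $X^\star=U^\star U^{\star\T}$ with $U^\star\in\R^{n\times r}$, and let
$\calU=\{U^\star R:R\in\calO_r\}$. We begin with the new proof of the inequality of
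Tu et al.

\begin{lem}[from factors to products]\label{lem:columns}
If $U,Z\in\R^{n\times r}$ and $Z$ has rank $r$, then
\[
\|UU^\T-ZZ^\T\|_F^2\ \ge\ \gamma\,\sigma_r^2(Z)\min_{R\in\calO_r}\|U-ZR\|_F^2 .
\]
\end{lem}

\begin{proof}
Neither side changes if $U$ and $Z$ are multiplied on the right by two unrelated
orthogonal matrices. By the SVD, we may therefore assume that
$U^\T Z=\diag(c_1,\dots,c_r)$ with all $c_i\ge0$. Let $u_i,z_i$ be the columns of
$U,Z$, and put $a_i=\|u_i\|^2$ and $b_i=\|z_i\|^2\ge\sigma_r^2(Z)>0$. Discarding the
off-diagonal entries of $U^\T U$ and $Z^\T Z$ gives
\begin{equation}\label{eq:columns}
\|UU^\T-ZZ^\T\|_F^2=\|U^\T U\|_F^2+\|Z^\T Z\|_F^2-2\|U^\T Z\|_F^2
\ge\sum_{i=1}^r\big(a_i^2+b_i^2-2c_i^2\big).
\end{equation}
Fix $i$, drop the index, and let $\theta=(a^2+b^2)/(a+b)$. Then
$\theta\ge(a+b)/2\ge\langle u,z\rangle=c$. Also $\theta\ge\gamma b$, because
$a^2+b^2-\gamma b(a+b)=\big(a-(\sqrt2-1)b\big)^2$. Hence
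\[
a^2+b^2-2c^2\ge\theta\,(a+b-2c)=\theta\,\|u-z\|^2\ge\gamma\,\sigma_r^2(Z)\|u-z\|^2 .
\]
Summing over $i$ bounds \eqref{eq:columns} below by
$\gamma\,\sigma_r^2(Z)\|U-Z\|_F^2$.
\end{proof}

The proof also explains the constant: $\gamma$ is the minimum of $(t^2+1)/(t+1)$ over
$t\ge0$. It cannot be improved, since equality holds for $r=1$, $u\perp z$, and
$\|u\|^2=(\sqrt2-1)\|z\|^2$.

\subsection{$\ell_1/\ell_2$-Restricted Isometry Property}

Let $\Omega$ be the support of $s^\star$ and let $p=|\Omega|/m$. Fix
$0<\delta<\frac13\sqrt{2/\pi}$, and abbreviate $\ell=\sqrt{2/\pi}-\delta$ and
$L=\sqrt{2/\pi}+\delta$. The hypotheses of~\cite{LZSV} are that every $X$ of rank at
most $2r$ satisfies
\begin{equation}\label{eq:rip}
\ell\|X\|_F\le\frac{\|\calA(X)\|_1}{m}\le L\|X\|_F,\qquad
\ell\|X\|_F\le\frac{\|[\calA(X)]_{\Omega^c}\|_1}{m(1-p)}\le L\|X\|_F,
\end{equation}
and that
\begin{equation}\label{eq:p}
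p<\frac12-\frac\delta\ell,\qquad\text{or equivalently,}\qquad
\zeta:=2(1-p)\ell-L>0 .
\end{equation}
We assume both from now on.

\subsection{Sharpness and Exact Recovery}

\begin{prop}[sharpness: PSD case]\label{prop:sharp}
The set of minimizers of $f$ is $\calU$, and $f$ is $\alpha$-sharp whenever
\begin{equation}\label{eq:alpha}
0<\alpha\le\sqrt\gamma\,\zeta\,\sigma_r^{1/2}(X^\star).
\end{equation}
\end{prop}

\begin{proof}
Let $X$ have rank at most $r$, and put $v=\calA(X-X^\star)$. The triangle inequality
on $\Omega$ and \eqref{eq:rip} give
\begin{equation}\label{eq:split}
\|y-\calA(X)\|_1-\|s^\star\|_1\ge\|v_{\Omega^c}\|_1-\|v_\Omega\|_1
=2\|v_{\Omega^c}\|_1-\|v\|_1\ge m\zeta\|X-X^\star\|_F .
\end{equation}
Take $X=UU^\T$ and apply Lemma~\ref{lem:columns} with $Z=U^\star$. Since
$\sigma_r^2(U^\star)=\sigma_r(X^\star)$, we obtain
$f(U)-\frac1m\|s^\star\|_1\ge\alpha\dist(U,\calU)$. The left side vanishes on the
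closed set $\calU$, so both claims follow.
\end{proof}

\subsection{Weak Convexity}

\begin{prop}[weak convexity and subgradient bound: PSD case]\label{prop:weak}
Let
\begin{equation}\label{eq:taukappa}
\tau=2L,\qquad\kappa=\tau\Big(\|U^\star\|_F+\frac{2\alpha}{\tau}\Big).
\end{equation}
Then $f$ is $\tau$-weakly convex, and $\|D\|_F\le\kappa$ whenever $D\in\partial f(U)$
and $\dist(U,\calU)\le2\alpha/\tau$.
\end{prop}

\begin{proof}
Lemma~\ref{lem:quad} applies because
$\frac1m\|\calA(UU^\T)\|_1\le L\|UU^\T\|_F\le L\|U\|_F^2$. It remains to use
$\|U\|_F\le\|U^\star\|_F+\dist(U,\calU)$.
\end{proof}

\subsection{Putting Everything Together}

\begin{thm}[PSD case; {\cite[Theorems 1 and 3]{LZSV}}]\label{thm:main}
In the model \eqref{eq:model}, let $X^\star$ be PSD of rank $r$, and assume
\eqref{eq:rip} and \eqref{eq:p}. Let $\alpha,\tau,\kappa$ be as in \eqref{eq:alpha} and
\eqref{eq:taukappa}. Then $f$ is $\alpha$-sharp and $\tau$-weakly convex, and its set
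of minimizers is $\calU$. In particular, every minimizer $U$ satisfies
$UU^\T=X^\star$.

Suppose further that $e_0=\dist(U_0,\calU)$ and $\mu_0$ satisfy \eqref{eq:mu}. Then the
number $\underline\rho$ in \eqref{eq:rho} is less than $1$. For every
$\rho\in[\underline\rho,1)$ and every choice of subgradients, the iterates $U_k$ of the
SubGM \eqref{eq:subgm} applied to $f$ converge linearly to a point of $\calU$, and
\[
\dist(U_k,\calU)\le\rho^k\max\Big\{\dist(U_0,\calU),\
\mu_0\frac{\max\{\kappa^2,2\alpha^2\}}{\alpha}\Big\}\qquad\text{for all }k\ge0 .
\]
\end{thm}

\begin{proof}
The first part is contained in Propositions~\ref{prop:sharp} and~\ref{prop:weak}. By
\eqref{eq:taukappa} we have $\kappa\ge2\alpha$, so the right side of the last display
is $\rho^k\bar e$. Now apply Remark~\ref{rem:steps} and Proposition~\ref{prop:subgm}.
\end{proof}

\begin{rem}[the exponent of $\sigma_r$]\label{rem:exponent}
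The arXiv version of~\cite{LZSV} prints $\alpha=\sqrt\gamma\,\zeta\,\sigma_r(X^\star)$,
because it quotes \cite[Lemma 5.4]{Tu} with $\sigma_r^2(X^\star)$ in place of
$\sigma_r^2(U^\star)$. This value satisfies \eqref{eq:alpha} when
$\sigma_r(X^\star)\le1$. In general, the square root, which also appears
in~\cite{CCDDDD}, is necessary. Take $n=r=m=1$, $\calA(X)=\sqrt{2/\pi}\,X$, $s^\star=0$,
$X^\star=4$, and $\delta=\frac1{10}\sqrt{2/\pi}$. The printed value gives
$2\alpha/\tau=\frac{28}{11}\sqrt\gamma>2=\dist(0,\calU)$, so it permits $U_0=0$. But
$\partial f(0)=\{0\}$, and the SubGM never leaves that point.
\end{rem}

\section{Nonconvex Robust Low-Rank Matrix Recovery: General Case}

The proof of the main theorem is complete. We now show that the same two lemmas give
the rectangular extension in~\cite{LZSV}. Let $X^\star\in\R^{n_1\times n_2}$ have rank
$r$ and compact SVD $\Phi\Sigma\Psi^\T$. For $\lambda>0$, $U\in\R^{n_1\times r}$, and
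$V\in\R^{n_2\times r}$, put
\[
g(W)=\frac1m\|y-\calA(UV^\T)\|_1+\lambda\|U^\T U-V^\T V\|_F,\qquad
W=\begin{bmatrix}U\\V\end{bmatrix},\quad
W^\star=\begin{bmatrix}\Phi\Sigma^{1/2}\\ \Psi\Sigma^{1/2}\end{bmatrix},
\]
and let $\calW=\{W^\star R:R\in\calO_r\}$.

\begin{thm}[general case; cf.~{\cite[Theorem 5]{LZSV}}]\label{thm:general}
Assume \eqref{eq:model}, \eqref{eq:rip}, and \eqref{eq:p}, and let
\[
0<\alpha\le\sqrt{\sqrt2-1}\,\min\{\zeta,2\lambda\}\,\sigma_r^{1/2}(X^\star),\qquad
\tau=L+2\lambda,\qquad\kappa=\tau\Big(\|W^\star\|_F+\frac{2\alpha}\tau\Big).
\]
Then $g$ is $\alpha$-sharp and $\tau$-weakly convex, and its set of minimizers is
$\calW$. The second part of Theorem~\ref{thm:main} holds with $g,W_k,\calW$ in place of
$f,U_k,\calU$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:quad} with $Q(W)=(\calA(UV^\T),\,U^\T U-V^\T V)$ and
$\nu(v,C)=\frac1m\|v\|_1+\lambda\|C\|_F$. Since
$\nu(Q(W))\le L\|U\|_F\|V\|_F+\lambda\|W\|_F^2\le\frac\tau2\|W\|_F^2$, this gives weak
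convexity and the subgradient bound $\kappa$ within distance $2\alpha/\tau$ of $\calW$.

For sharpness we use a compact form of the identity in the proof of
\cite[Proposition 5]{LZSV}. Let $E=WW^\T-W^\star W^{\star\T}$ and
$J=\diag(I_{n_1},-I_{n_2})$. The upper right block of $E$ is $UV^\T-X^\star$, and
$W^{\star\T}JW^\star=0$. Hence
\begin{align*}
\|E\|_F^2-4\|UV^\T-X^\star\|_F^2=\tr(EJEJ)
&=\|W^\T JW\|_F^2-2\|W^\T JW^\star\|_F^2\\
&\le\|U^\T U-V^\T V\|_F^2 .
\end{align*}
Combining this with \eqref{eq:split}, Lemma~\ref{lem:columns}, and
$\sigma_r^2(W^\star)=2\sigma_r(X^\star)$ yields
\begin{align*}
g(W)-g(W^\star)&\ge\zeta\|UV^\T-X^\star\|_F+\lambda\|U^\T U-V^\T V\|_F\\
&\ge\min\{\zeta/2,\lambda\}\,\|E\|_F\ge\alpha\dist(W,\calW).
\end{align*}
As $g$ is constant on $\calW$, this identifies the minimizers and proves sharpness.
Convergence follows from Remark~\ref{rem:steps} and Proposition~\ref{prop:subgm}.
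\end{proof}

Besides the exponent of $\sigma_r$, Theorem~\ref{thm:general} differs from
\cite[Theorem 5]{LZSV} in the prefactor of $\kappa$, which is printed there as
$\max\{L,\lambda\}$. Ours is larger by a factor of at most $3$. Some increase is needed
for $\kappa$ to bound the subgradients when $\lambda$ is large: for $n_1=n_2=r=1$ and
$U^2\ne V^2$, the gradient of the regularizer already has norm $2\lambda\|W\|_F$.

\section{Conclusion}

We proved the recovery and convergence theorem of~\cite{LZSV} from two elementary
facts. Once $U^\T Z$ is diagonal, the error $\|UU^\T-ZZ^\T\|_F^2$ can be bounded one
column at a time. A norm of a quadratic map is a maximum of quadratics, so its growth
controls both its weak convexity and its subgradients. Neither fact involves the
measurement model, and so both apply to other factored formulations whose loss is a
norm.

\begin{thebibliography}{9}

\bibitem{CCDDDD}
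V.~Charisopoulos, Y.~Chen, D.~Davis, M.~D\'iaz, L.~Ding, and D.~Drusvyatskiy,
\emph{Low-rank matrix recovery with composite optimization: good conditioning and
rapid convergence}, Found. Comput. Math., 21 (2021); arXiv:1904.10020.

\bibitem{DDMP}
D.~Davis, D.~Drusvyatskiy, K.~J. MacPhee, and C.~Paquette,
\emph{Subgradient methods for sharp weakly convex functions},
J. Optim. Theory Appl., 179 (2018); arXiv:1803.02461.

\bibitem{Garber}
D.~Garber, \emph{Linear convergence of a Frank-Wolfe-type method over the
spectrahedron without strict complementarity}, arXiv:2608.09569, 2026.

\bibitem{Goffin}
J.-L. Goffin, \emph{On convergence rates of subgradient optimization methods},
Math. Programming, 13 (1977), pp.~329--347.

\bibitem{LZSV}
X.~Li, Z.~Zhu, A.~M.-C. So, and R.~Vidal,
\emph{Nonconvex robust low-rank matrix recovery},
SIAM J. Optim., 30 (2020); arXiv:1809.09237.

\bibitem{RW}
R.~T. Rockafellar and R.~J.-B. Wets, \emph{Variational Analysis}, Springer, 1998.

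\bibitem{Sch}
P.~H. Sch\"onemann, \emph{A generalized solution of the orthogonal Procrustes problem},
Psychometrika, 31 (1966), pp.~1--10.

\bibitem{Tu}
S.~Tu, R.~Boczar, M.~Simchowitz, M.~Soltanolkotabi, and B.~Recht,
\emph{Low-rank solutions of linear matrix equations via Procrustes flow},
in Proc. ICML, 2016; arXiv:1507.03566.

\bibitem{Vial}
J.-P. Vial, \emph{Strong and weak convexity of sets and functions},
Math. Oper. Res., 8 (1983), pp.~231--259.

\end{thebibliography}
\end{document}
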